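\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tf}{\mathfrak{T}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Sfilt}{\Sc^{n\operatorname{-filt}}}
\newcommand{\Dpc}{\Dc^b_{\mathrm{pc}}}
\newcommand{\Dsg}{\Dc_{\mathrm{sg}}}
\newcommand{\gprs}{\underline{\mathrm{gpr}}}
\newcommand{\gins}{\underline{\mathrm{gin}}}
\newcommand{\Hh}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
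\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modcat}{mod}
\DeclareMathOperator{\gpr}{gpr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Split diagrams and graded quiver varieties]{Categories of split diagrams, singular equivalences and graded quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canesin realized the $n$-fold affine graded tensor product varieties of a Dynkin quiver $Q$ as varieties of modules over a category $\Sfilt$, and identified its stable category of Gorenstein projective modules with the derived category of triangular matrices over $kQ$. We replace the singular Nakajima category $\Sc$ by any small $k$-category $\Ac$, and triangular matrices by any finite-dimensional elementary algebra $\Lambda$. We compute the singularity category of the resulting category $\Ac^\Lambda$. If $\Lambda$ has finite global dimension, then $\Ac^\Lambda$ and $\Ac\otimes\Lambda$ have equivalent stable categories of Gorenstein projective modules. For Dynkin $Q$ and every $\Lambda$, the category $\Sc^\Lambda$ is coherent and its stable category is $\Dc^b(\modcat\Lambda\otimes kQ)$. For every acyclic $Q$, the varieties of $\Sc^\Lambda$-modules are transversal slices in varieties of complexes. This answers Canesin's questions on the stratification functors.
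\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nakajima \cite{Nak01a} introduced graded quiver varieties as a geometric tool for the finite-dimensional representations of quantum affine algebras. Tensor products of representations are governed by closed subvarieties, the tensor product varieties of Nakajima \cite{Nak01b}, Malkin \cite{Mal03} and Varagnolo--Vasserot \cite{VV03}.

The affine graded quiver varieties of an acyclic quiver $Q$ can be studied by homological algebra. Building on Hernandez--Leclerc \cite{HL15} and Leclerc--Plamondon \cite{LP13}, Keller--Scherotzke \cite{KS16} viewed their points as modules over the singular Nakajima category $\Sc$. They constructed a functor $\Phi:\modcat\Sc\to\Dc^b(\modcat kQ)$ whose fibres are Nakajima's strata. For Dynkin $Q$, it comes from an equivalence between $\Dc^b(\modcat kQ)$ and the stable category $\gprs(\Sc)$ of Gorenstein projective modules. Fan--Wu \cite{FW26} have since placed this equivalence in the theory of graded Higgs categories.

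Canesin \cite{Can26} extended the picture to $n$-fold tensor product varieties. Their points are modules over a category $\Sfilt$, which encodes filtrations of $\Sc$-modules with a linear splitting. Let $\Lambda_n$ be the path algebra of a linearly oriented quiver of type $\mathsf A_n$. The main theorem of \cite{Can26} is an equivalence
\begin{equation}\label{eq:Canesin}
\gprs(\Sfilt)\simeq\Dc^b(\modcat\Lambda_n\otimes kQ)
\end{equation}
for Dynkin $Q$, together with its Gorenstein injective analogue. These give two stratification functors $\Phi^n$ and $\Psi^n$. Three questions are left open there. Are $\Phi^n$ and $\Psi^n$ isomorphic? What is the geometry of the partition into fibres of $\Phi^n$? When is $\Phi^n(M)$ determined by the strata of the subquotients of $M$?

We show that \eqref{eq:Canesin} is a case of a theorem that needs no special property of $\Sc$ or of $\Lambda_n$. Let $\Ac$ be a small $k$-category. Let $\Lambda$ be a finite-dimensional \emph{elementary} algebra, that is, $\Lambda=L\oplus\operatorname{rad}\Lambda$ for a subalgebra $L\cong k^n$. Over an algebraically closed field, every finite-dimensional algebra is Morita equivalent to such an algebra. A \emph{split $\Lambda$-diagram} is a family $M=(M(x))_{x\in\Ac}$ of $L$-modules with a $\Lambda$-linear action of $\Ac$ on $M\otimes_L\Lambda$. Split diagrams are the modules over a category $\Ac^\Lambda$, and $\Sc^{\Lambda_n}=\Sfilt$. We write $\Dpc$ for the bounded derived category of pseudo-coherent modules and $\Dsg$ for its quotient by the perfect complexes.

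\begin{thm}[Corollary \ref{cor:coherent}, Theorems \ref{thm:singular} and \ref{thm:gorenstein}]\label{thm:A}
For all $\Ac$ and $\Lambda$, an exact functor $F:\Mod(\Ac\otimes\Lambda)\to\Mod\Ac^\Lambda$ induces a triangle equivalence
\[
\Dpc(\Ac\otimes\Lambda)/\Nc\xrightarrow{\ \sim\ }\Dsg(\Ac^\Lambda),
\]
where $\Nc$ is the thick subcategory generated by the $\Ac(-,x)\otimes N$ with $N\in\modcat\Lambda$. If $\Lambda$ has finite global dimension, then $F$ induces triangle equivalences
\[
\Dsg(\Ac\otimes\Lambda)\simeq\Dsg(\Ac^\Lambda)\quad\text{and}\quad\gprs(\Ac\otimes\Lambda)\simeq\gprs(\Ac^\Lambda).
\]
If $\Ac$ is coherent, then so is $\Ac^\Lambda$.
\end{thm}

When $\Dsg(\Ac)$ has a suitable tilting object, the quotient above is a bounded derived category (Theorem \ref{thm:tilting}). For the singular Nakajima category, this gives our main result.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:B}
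Let $Q$ be a Dynkin quiver. For every $\Lambda$, of finite or infinite global dimension, the category $\Sc^\Lambda$ is coherent and there are triangle equivalences
\[
\gprs(\Sc^\Lambda)\simeq\Dc^b(\modcat\Lambda\otimes kQ)\simeq\gins(\Sc^\Lambda).
\]
\end{thm}

\begin{remark}
The Dynkin hypothesis cannot be dropped: for connected non-Dynkin $Q$, both stable categories vanish. A deduction of \eqref{eq:Canesin} from the case $n=1$ by gluing is announced in \cite[Remark 1.3]{Can26}. Our proof also starts from that case, but uses neither gluing nor \eqref{eq:Canesin}. We only treat splittings that are $k$-linear, as in \eqref{eq:Canesin}, and not splittings over a general subcategory of $\Ac$.
\end{remark}

The geometric results hold for all acyclic quivers. Let $k=\C$ and let $\Tf^\Lambda(w)$ be the scheme of $\Sc^\Lambda$-modules of dimension vector $w$. For $\Lambda=\Lambda_n$, its points form the $n$-fold affine graded tensor product variety. We construct a functor $\Phi^\Lambda:\modcat\Sc^\Lambda\to\per(\Lambda\otimes kQ)$ generalizing $\Phi$ and $\Phi^n$. Let $X_w$ be its value on the semisimple point, and put $[X]^p=\dim\Hom(X,\Sigma^pX)$.

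\begin{thm}[Theorem \ref{thm:slice} and Corollary \ref{cor:strata}]\label{thm:C}
The scheme $\Tf^\Lambda(w)$ is a transversal slice to the orbit of $X_w$ in a variety of complexes of projective $\Lambda\otimes kQ$-modules. The fibres $\Tf_X=\{M\mid\Phi^\Lambda(M)\cong X\}$ are its intersections with the orbits. The fibre $\Tf_X$ is non-empty if and only if $X$ degenerates to $X_w$. It is then smooth, locally closed and of pure dimension
\[
\sum_{p\geq1}(-1)^{p-1}\bigl([X_w]^p-[X]^p\bigr),
\]
and its closure is the union of the $\Tf_Y$ such that $X$ degenerates to $Y$.
\end{thm}

For $\Lambda=k$, the closure order is due to Keller--Scherotzke \cite[Theorem 2.8]{KS16}, and the non-emptiness criterion in Dynkin type to Contu--Yang \cite{CY26}. Theorem \ref{thm:C} answers the second question above. The next result answers the other two.

\begin{thm}[Theorems \ref{thm:PhiPsi} and \ref{thm:converse}]\label{thm:D}
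Let $Q$ be a connected Dynkin quiver. The functors $\Phi^n$ and $\Psi^n$ are isomorphic. The strata of the subquotients of a point $M$ determine $\Phi^n(M)$ on all $n$-fold tensor product varieties if and only if $n=1$ or $Q=\mathsf A_1$.
\end{thm}

Several of our tools are classical. The category $\Ac^\Lambda$ is a several-object form of Bergman's matrix reduction \cite{Ber74}, or of the Sweedler product \cite{AJ13}. Lemma \ref{lem:standard} is modelled on the comparison of extension groups for bocses \cite{BB91,KKO14}. Proposition \ref{prop:presentation} uses Higman's linearization trick, in the spirit of Waldhausen's Mayer--Vietoris presentations \cite{Wal78}. For other singular equivalences arising from adjoint functors or triangular matrices, see \cite{OPS19,Qin24,OS26}.

\subsection*{Organization}
Section \ref{sec:prelim} recalls singularity categories, the results we need from \cite{KS16}, and varieties of complexes. Section \ref{sec:split} introduces split diagrams and proves Theorem \ref{thm:A}. Section \ref{sec:nakajima} treats the singular Nakajima category and proves Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}.

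\section{Preliminaries}\label{sec:prelim}

We work over a field $k$, and write $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$.

\subsection{Modules over categories}
Let $\Ac$ be a small $k$-category. Modules are right modules. We write $\Mod\Ac$ for all modules, $\modcat\Ac$ for those of finite total dimension, and $x^\wedge=\Ac(-,x)$. A module is \emph{pseudo-coherent} if it has a resolution by finitely generated projectives. The category $\Ac$ is \emph{coherent} if all finitely presented modules are pseudo-coherent.

Let $C$ be a finite-dimensional algebra. An $\Ac\otimes C$-module is finitely generated if and only if it is finitely generated over $\Ac$. By Schanuel's lemma, the same holds for pseudo-coherence. In particular, $\Ac\otimes C$ is coherent if $\Ac$ is.

\subsection{Singularity categories and complete resolutions}
Let $\Dpc(\Ac)\subseteq\Dc^b(\Mod\Ac)$ consist of the objects represented by right bounded complexes of finitely generated projectives. Put $\Dsg(\Ac)=\Dpc(\Ac)/\per\Ac$. Each object of $\Dsg(\Ac)$ is a shift of a pseudo-coherent module.

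\begin{lemma}\label{lem:colimit}
Let $\Nc$ be a thick subcategory of a triangulated category $\Dc$, and let $X_0\leftarrow X_1\leftarrow\dotsb$ be morphisms with cones in $\Nc$. If $\varinjlim_r\Dc(X_r,-)$ vanishes on $\Nc$, then it is isomorphic to $(\Dc/\Nc)(X_0,-)$.
\end{lemma}

\begin{proof}
Take the colimit of $\Dc(X_r,Z')$ over $r$ and over the morphisms $Z\to Z'$ with cone in $\Nc$. The two orders of summation give the values of the two functors at $Z$.
\end{proof}

A complex $T$ of finitely generated projectives is \emph{totally acyclic} if $T$ and $T^*=\Hom_\Ac(T,\Ac)$ are acyclic. Then $\Hom_\Ac(T,P)$ is acyclic for every projective $P$. The module $X=\coker(T^{-1}\to T^0)$ is called \emph{Gorenstein projective}, and $T$ a \emph{complete resolution} of $X$. These modules form a Frobenius category $\gpr(\Ac)$, with stable category $\gprs(\Ac)$. If $\Ac$ is $\Hom$-finite, the $k$-duals of the objects of $\gpr(\Ac\op)$ are the \emph{Gorenstein injective} modules, with stable category $\gins(\Ac)$.

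Lemma \ref{lem:colimit}, applied to the brutal truncations $T^{\leq r}$, gives Buchweitz's formula \cite{Buc21}
\begin{equation}\label{eq:Buchweitz}
\Dsg(\Ac)(X,\Sigma^pY)=\Hh^p\Hom_\Ac(T,Y).
\end{equation}
If $Y$ is a module, this is $\Ext^p(X,Y)$ for $p\geq1$ and the stable morphism space for $p=0$. Thus $\gprs(\Ac)$ is a full triangulated subcategory of $\Dsg(\Ac)$.

\begin{lemma}\label{lem:complete}
Let $X$ be an $\Ac\otimes C$-module that is Gorenstein projective over $\Ac$. Then $X$ has a complete resolution over $\Ac$ which is a complex of $\Ac\otimes C$-modules, and whose terms are finite sums of modules $x^\wedge\otimes N$ with $N\in\modcat C$.
\end{lemma}

\begin{proof}
Both $X$ and $X^*$ are pseudo-coherent, and $X\cong X^{**}$. Splice a resolution of $X$ over $\Ac\otimes C$ with the $\Ac$-dual of a resolution of $X^*$ over $(\Ac\otimes C)\op$.
\end{proof}

\subsection{Nakajima categories and Happel's embedding}
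Let $Q$ be a finite acyclic quiver. All constructions below respect connected components, so we assume $Q$ connected. Put $\Dc_Q=\Dc^b(\modcat kQ)$. Happel's embedding $H:k(\Z Q)\to\Dc_Q$ of the mesh category sends the vertex $(v,0)$ to the indecomposable projective $P_v$, and is compatible with the translations $\tau$. Its image contains all indecomposables if $Q$ is Dynkin \cite{Hap88}.

For each vertex $x$ of $\Z Q$, add a frozen vertex $\sigma x$ and arrows $\tau x\to\sigma x\to x$. The category $\Rc$ is the path category of this quiver modulo the mesh relations at the non-frozen vertices. Its full subcategory on the frozen vertices is $\Sc$. Both are $\Hom$-finite and \emph{directed}: their endomorphism algebras are $k$, and non-zero morphisms respect a partial order with finite intervals. We write $S_u$ for the simple module at $u$, and $\res$ for restriction from $\Rc$ to $\Sc$, with left and right adjoints $K_L$ and $K_R$. The category $\Sc\op$ is the singular Nakajima category of $Q\op$.

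\begin{thm}[Keller--Scherotzke {\cite[Sections 2--5]{KS16}}]\label{thm:KS}
Let $x,y$ be vertices of $\Z Q$.
\begin{enumerate}[(a)]
\item The radical of $(\sigma x)^\wedge$ in $\Mod\Sc$ is $\res(\tau x)^\wedge$.
\item $\Ext^p_\Sc(S_{\sigma x},S_{\sigma y})\cong\Dc_Q(Hx,\Sigma^pHy)$ for $p\geq1$. If $Q$ is not Dynkin, these spaces vanish for $p\geq2$, and $\Sc$ is the path category of a quiver.
\item If $Q$ is Dynkin, then $\Sc$ is coherent and syzygies of finitely presented modules are Gorenstein projective. The functor $\res$ is an equivalence from finitely generated projective $\Rc$-modules to $\gpr(\Sc)$. There is a triangle equivalence $\gprs(\Sc)\to\Dc_Q$ sending $\Omega S_{\sigma x}$ to $Hx$.
\item Let $k=\C$. There is a functor $\Phi:\modcat\Sc\to\Dc_Q$, with values in sums of objects $Hx$, such that $\Phi(S_{\sigma x})=Hx$. In the Dynkin case it is $\Omega$ followed by the equivalence in \textup{(c)}. Two modules of the same dimension vector lie in the same Nakajima stratum if and only if their images are isomorphic. The stratum of a semisimple module is a point. The canonical map $K_LM\to K_RM$ has kernel $\Dc_Q(H(?),\tau\Phi M)$ and cokernel $D\Dc_Q(\Phi M,H(?))$.
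\end{enumerate}
\end{thm}

For (b)--(d), see in particular Theorems 2.4, 2.7, 2.16, 2.17 and Propositions 2.13, 2.15 of \cite{KS16}. For (a), see also \cite[Lemma 4.6]{Can26}.

\subsection{Varieties of complexes}
Let $B$ be a finite-dimensional $\C$-algebra and $P$ a finite-dimensional graded projective $B$-module. The differentials on $P$ form an affine scheme $\Com(P)$, on which the group $\Aut(P)$ of graded automorphisms acts. A complex is the sum of a minimal complex and a contractible one. Hence the differentials representing a given $X\in\per B$ form a single orbit $O_X$, or the empty set. At a point of $O_X$, the tangent spaces of $\Com(P)$ and $O_X$ consist of the cocycles and the coboundaries of degree $1$. Their quotient is $\Hom(X,\Sigma X)$.

\begin{lemma}\label{lem:order}
Among the $P$ for which $O_Y\neq\emptyset$, the condition $O_Y\subseteq\overline{O_X}$ does not depend on $P$.
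\end{lemma}

\begin{proof}
Two representatives of $Y$ become isomorphic after adding contractible complexes. So it suffices to compare $P$ with $P\oplus P'$, where $P'$ is a projective module in two consecutive degrees, joined by the identity. Adding $P'$ defines a morphism $\Com(P)\to\Com(P\oplus P')$. Gaussian elimination defines a retraction of it on the open set where the component $P'\to P'$ of the differential is invertible. Both morphisms preserve homotopy types.
\end{proof}

If this condition holds, we say that $X$ \emph{degenerates} to $Y$ and write $X\leq Y$. This is the degeneration order of Jensen--Su--Zimmermann \cite{JSZ05}.

\section{The category of split diagrams}\label{sec:split}

Fix a small $k$-category $\Ac$ and an elementary algebra $\Lambda=L\oplus\operatorname{rad}\Lambda$, where $L$ is spanned by primitive orthogonal idempotents $e_1,\dots,e_n$. Put $\Gamma=\Ac\otimes\Lambda$, and let $\Ec\subseteq\Ac$ be the subcategory spanned by the identities. An $\Ec\otimes L$-module is a family of vector spaces $M(x,i)$. We call it a \emph{graded space}.

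\subsection{Definition and main characterization}

\begin{defn}\label{def:split}
A \emph{split $\Lambda$-diagram} is a graded space $M$ together with a $\Gamma$-module structure on $VM=M\otimes_L\Lambda$ extending its $\Ec\otimes\Lambda$-module structure. A morphism is a graded linear map $f$ such that $Vf$ is $\Gamma$-linear.
\end{defn}

Choose a basis $\mathbb B$ of $\Lambda$ made of elements of the spaces $e_j\Lambda e_i$. The category $\Tc=\Ac^\Lambda$ has the pairs $(x,i)$ as objects. It is generated by morphisms $a_b:(x,j)\to(y,i)$, for $a\in\Ac(x,y)$ and $b\in\mathbb B\cap e_j\Lambda e_i$. These are linear in $a$ and subject to
\begin{equation}\label{eq:relations}
\sum_b(1_x)_b\otimes b=\sum_i1_{(x,i)}\otimes e_i,\qquad\sum_b(aa')_b\otimes b=\sum_{b,c}a_ba'_c\otimes cb .
\end{equation}

\begin{prop}
The category of split $\Lambda$-diagrams is isomorphic to $\Mod\Ac^\Lambda$. Moreover, $(\Ac^\Lambda)\op=(\Ac\op)^{\Lambda\op}$.
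\end{prop}

\begin{proof}
A $\Lambda$-linear operator $a$ on $VM$ is the same as a family of operators $a_b$ on $M$, through the formula $(m\otimes1)a=\sum_bma_b\otimes b$. The relations \eqref{eq:relations} say that the action is unital and associative. They are unchanged if both products are reversed.
\end{proof}

\begin{example}\label{ex:poset}
Let $\Lambda$ be the incidence algebra of a partial order on $\{1,\dots,n\}$, with $e_j\Lambda e_i\neq0$ for $j\leq i$. A split diagram is an $\Ac$-module structure on $\bigoplus_iM(-,i)$ for which each $M_j=\bigoplus_{i\leq j}M(-,i)$ is a submodule. The $\Gamma$-module $VM$ is the diagram of inclusions between the $M_j$.

For the total order, $\Lambda=\Lambda_n$ and we obtain the split filtrations of \cite{Can26}: the spaces $M(-,j)$ are the kernels of the retractions $M_j\to M_{j-1}$. In particular $\Sc^{\Lambda_n}=\Sfilt$, by \cite[Proposition 4.3]{Can26}.
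\end{example}

\subsection{The canonical functors}
For a graded space $M$, put $UM=VM\otimes_\Lambda D\Lambda=M\otimes_LD\Lambda$. The functor $-\otimes_\Lambda D\Lambda$ is an equivalence from projective to injective $\Lambda$-modules. So Definition \ref{def:split} is unchanged if $V$ is replaced by $U$, and we have exact faithful functors $U,V:\Mod\Tc\to\Mod\Gamma$.

We identify $UM$ with $\Hom_L(\Lambda,M)$. Let $\ev:UM\to M$ be evaluation at $1$, and let $M^+$ be its kernel. If $(b^*)$ is the basis dual to $\mathbb B$, then
\begin{equation}\label{eq:ev}
\ev\bigl((m\otimes b^*)a\bigr)=ma_b .
\end{equation}
For an $\Ec\otimes\Lambda$-module $W$, the map $h\mapsto\bar h=\ev\circ h$ is a bijection
\begin{equation}\label{eq:coinduced}
\Hom_{\Ec\otimes\Lambda}(W,UN)\xrightarrow{\ \sim\ }\Hom_{\Ec\otimes L}(W,N).
\end{equation}
A map $h:UM\to UN$ is of the form $Uf$ if and only if $\bar h$ vanishes on $M^+$.

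We call a $\Gamma$-module \emph{induced} if it is of the form $W\otimes_\Ec\Ac=\bigoplus_xx^\wedge\otimes W(x)$. We call it \emph{cellular} if it is the union of a chain $0=Y_0\subseteq Y_1\subseteq\dotsb$ with induced subquotients.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Every $\Gamma$-module that is injective over $\Lambda$ is isomorphic to some $UM$. Every extension of $UM$ by $UN$ is equivalent to the image of an extension of $M$ by $N$.
\item The functor $U$ preserves injectives. If $P$ is projective, then $UP$ is a summand of a sum of modules $x^\wedge\otimes D\Lambda$.
\item The functor $U$ has an exact left adjoint $F$, and $F(W\otimes_\Ec\Ac)=W\otimes_{\Ec\otimes L}\Tc$. Hence $F$ sends cellular modules to projectives, and preserves finitely generated projectives and pseudo-coherent modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An injective $\Lambda$-module is coinduced from its socle, and we transport the action of $\Ac$ along such an isomorphism. An extension of $UM$ by $UN$ splits over $\Ec\otimes\Lambda$. So we may transport the action on its middle term to $U(N\oplus M)$.

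(b) Let $I$ be injective and embed $UI$ in an injective $\Gamma$-module $Z$. Both $Z$ and $Z/UI$ are injective over $\Lambda$. By (a), the resulting short exact sequence comes from $\Mod\Tc$, so it splits.

Now let $P$ be projective. The epimorphism $UP\otimes_\Ec\Ac\to UP$ splits over $\Ec\otimes\Lambda$, so its kernel is injective over $\Lambda$. By (a), it splits over $\Gamma$. Its source is a sum of modules $x^\wedge\otimes I$ with $I$ an injective $\Lambda$-module.

(c) The adjoint exists because $U$ preserves limits and colimits. It is exact because $U$ preserves injectives. The formula follows from \eqref{eq:coinduced}. Finally, a union of a chain with projective subquotients is projective.
\end{proof}

\begin{lemma}\label{lem:standard}
For every $\Tc$-module $M$, the counit fits into an exact sequence
\[
0\longrightarrow M^+\otimes_{\Ec\otimes L}\Tc\longrightarrow FUM\longrightarrow M\longrightarrow0 .
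\]
\end{lemma}

\begin{proof}
We have an exact sequence, natural in $N$,
\[
0\longrightarrow\Hom_\Tc(M,N)\longrightarrow\Hom_\Gamma(UM,UN)\longrightarrow\Hom_{\Ec\otimes L}(M^+,N),
\]
where the last map is $h\mapsto\bar h|_{M^+}$. By the Yoneda lemma, it remains to show that this map is onto when $N$ is injective.

By \eqref{eq:coinduced}, each element of the target is $\bar h|_{M^+}$ for some $\Ec\otimes\Lambda$-linear $h:UM\to UN$. Transport the action of $\Ac$ on $UN\oplus UM$ along $g=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$. This defines a $\Tc$-module structure on $N\oplus M$ which is an extension of $M$ by $N$. As $N$ is injective, there is a section $(s,1)$. Then $g^{-1}\circ(Us,1)=(Us-h,1)$ is $\Gamma$-linear for the original action. So $h-Us$ is the required preimage.
\end{proof}

\begin{lemma}\label{lem:embedding}
Every $\Gamma$-module $X$ embeds in some $UM$ with cellular cokernel. Moreover, $X$ is pseudo-coherent if $FX$ is.
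\end{lemma}

\begin{proof}
Put $X_0=X$. Given $X_r$, embed it in an injective $\Ec\otimes\Lambda$-module $I_r$, and let $X_{r+1}$ be the pushout of
\[
X_r\longleftarrow X_r\otimes_\Ec\Ac\longrightarrow I_r\otimes_\Ec\Ac .
\]
The map $X_r\to X_{r+1}$ is injective with induced cokernel, and it factors through $I_r$ over $\Ec\otimes\Lambda$. As $\Lambda$ is noetherian, $\bigcup_rX_r$ is injective over $\Lambda$. Lemma \ref{lem:basic}(a) gives the first claim.

By adjunction, it follows that $FX=0$ implies $X=0$. If $FX$ is finitely generated, then $F(X/X')=0$ for some finitely generated $X'\subseteq X$, so $X$ is finitely generated. Applying this to the syzygies of $X$ and using Schanuel's lemma gives the second claim.
\end{proof}

The module $UM$ is rarely finitely generated. The next result provides a finite version of Lemma \ref{lem:standard}.

\begin{prop}\label{prop:presentation}
For every finitely presented $\Tc$-module $M$, there is an exact sequence
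\[
0\longrightarrow P\longrightarrow FX\longrightarrow M\longrightarrow0
\]
with $P$ finitely generated projective and $X$ finitely presented.
\end{prop}

\begin{proof}
Choose finitely many homogeneous generators $m_s$ of $M$ and finitely many defining relations. The relations are linear combinations of monomials $m_sa^1_{b_1}\dotsm a^l_{b_l}$. Let $\Pi$ be the finite set of pairs $(m_sa^1_{b_1}\dotsm a^{j-1}_{b_{j-1}},\,a^j)$ arising from these monomials, where the first entry is evaluated in $M$. Let $W\subseteq M$ be spanned by the $m_s$ and by the $wa_b$ with $(w,a)\in\Pi$ and $b\in\mathbb B$.

We claim that $M$ is presented by the graded space $W$ and the relations $[w]a_b=[wa_b]$, for $(w,a)\in\Pi$ and $b\in\mathbb B$. Indeed, in the module with this presentation, induction on $j$ shows that each initial part $[m_s]a^1_{b_1}\dotsm a^j_{b_j}$ of our monomials is the class of its value in $W$. So the $[m_s]$ generate that module and satisfy the relations of $M$.

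For $(w,a)\in\Pi$ and $\xi\in D\Lambda$, the element $(w\otimes\xi)a=\sum_bwa_b\otimes b\xi$ of $UM$ lies in $UW$. Let $X$ be the quotient of $UW\otimes_\Ec\Ac$ by the relations
\[
(w\otimes\xi)\otimes a=\bigl((w\otimes\xi)a\bigr)\otimes1 .
\]
It is finitely presented and maps to $UM$. By \eqref{eq:ev}, a map $Uf:UW\to UN$ extends to $X$ if and only if $f(w)a_b=f(wa_b)$ for all $(w,a)\in\Pi$ and all $b$. By the claim, we get an exact sequence
\[
0\longrightarrow\Hom_\Tc(M,N)\longrightarrow\Hom_\Gamma(X,UN)\longrightarrow\Hom_{\Ec\otimes L}(W^+,N),
\]
and hence an exact sequence $W^+\otimes_{\Ec\otimes L}\Tc\to FX\to M\to0$. The composite of its first map with $FX\to FUM$ is the restriction of the monomorphism of Lemma \ref{lem:standard} to a direct summand. So the first map is injective.
\end{proof}

\begin{cor}\label{cor:coherent}
If $\Ac$ is coherent, then so is $\Ac^\Lambda$.
\end{cor}

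\begin{proof}
In Proposition \ref{prop:presentation}, the module $X$ is then pseudo-coherent. Hence so are $FX$ and $M$.
\end{proof}

\subsection{The singular equivalence}
Let $\Nc\subseteq\Dpc(\Gamma)$ be the thick subcategory generated by the $x^\wedge\otimes N$ with $N\in\modcat\Lambda$. It equals $\per\Gamma$ if $\Lambda$ has finite global dimension. Let $\widehat\Nc\subseteq\Dc^b(\Mod\Gamma)$ be the thick subcategory generated by the cellular modules. Let $\widehat{\mathcal P}\subseteq\Dc^b(\Mod\Tc)$ be the one generated by all projectives.

\begin{thm}\label{thm:singular}
The functors $F$ and $U$ induce mutually inverse equivalences between $\Dc^b(\Mod\Gamma)/\widehat\Nc$ and $\Dc^b(\Mod\Tc)/\widehat{\mathcal P}$. The functor $F$ restricts to an equivalence $\Dpc(\Gamma)/\Nc\to\Dsg(\Tc)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}, we have $F\widehat\Nc\subseteq\widehat{\mathcal P}$ and $U\widehat{\mathcal P}\subseteq\widehat\Nc$. So the adjunction descends to the quotients. There, the counit is invertible on modules by Lemma \ref{lem:standard}. By the triangle identity, the unit is invertible on the modules $UM$, and hence on all modules by Lemma \ref{lem:embedding}. Modules generate both categories, so the first claim follows.

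Next, we show that $\Dpc(\Gamma)/\Nc\to\Dc^b(\Mod\Gamma)/\widehat\Nc$ is fully faithful. Fix $X\in\Dpc(\Gamma)$. For $Y\in\Dc^b(\Mod\Gamma)$, let $h(Y)$ be the filtered colimit of the spaces $\Hom(X',Y)$ over the morphisms $X'\to X$ of $\Dpc(\Gamma)$ with cone in $\Nc$. The functor $h$ is homological and vanishes on $\Nc$. Each $h\circ\Sigma^p$ commutes with filtered colimits of modules. An induced module is a directed union of modules in $\Nc$. Therefore $h$ vanishes on all shifts of induced modules, then on those of cellular modules, and thus on $\widehat\Nc$. In particular, every morphism from $X$ to an object of $\widehat\Nc$ factors through an object of $\Nc$. This is Verdier's criterion for full faithfulness.

The same argument for the pair $(\Tc,k)$ in place of $(\Ac,\Lambda)$ shows that $\Dsg(\Tc)$ embeds fully in $\Dc^b(\Mod\Tc)/\widehat{\mathcal P}$. So $F:\Dpc(\Gamma)/\Nc\to\Dsg(\Tc)$ is fully faithful.

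Finally, let $M$ be a pseudo-coherent $\Tc$-module and take $X$ as in Proposition \ref{prop:presentation}. Then $FX$ is pseudo-coherent, and so is $X$ by Lemma \ref{lem:embedding}. As $FX\cong M$ in $\Dsg(\Tc)$, the functor is essentially surjective.
\end{proof}

\subsection{Gorenstein projective modules}

\begin{thm}\label{thm:gorenstein}
\begin{enumerate}[(a)]
\item For a $\Gamma$-module $X$, we have $FX\in\gpr(\Tc)$ if and only if $X$ is Gorenstein projective over $\Ac$. Every object of $\gprs(\Tc)$ is isomorphic to such a module $FX$.
\item If $\Lambda$ has finite global dimension, then $F$ induces a triangle equivalence $\gprs(\Gamma)\to\gprs(\Tc)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that $X$ is Gorenstein projective over $\Ac$, and choose $T$ as in Lemma \ref{lem:complete}. Then $FT$ is an acyclic complex of finitely generated projectives. For $P$ projective, we have $\Hom_\Tc(FT,P)=\Hom_\Gamma(T,UP)$. By Lemma \ref{lem:basic}(b), this is a summand of a sum of the acyclic complexes $\Hom_\Gamma(T,x^\wedge\otimes D\Lambda)=\Hom_\Ac(T,x^\wedge)$. Thus $FX\in\gpr(\Tc)$.

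For the converse, let $\iota:\Mod\Ac\to\Mod\Tc$ send $Y$ to the split diagram $Y\otimes L$ with $U\iota Y=Y\otimes D\Lambda$. It preserves limits and colimits, so it has a left adjoint $\pi$ preserving finitely generated projectives. Since $U\iota$ is right adjoint to restriction, $\pi FX$ is the restriction of $X$ to $\Ac$.

If $Y$ is projective, then $FU\iota Y$ is projective, so $\iota Y$ has projective dimension at most $1$ by Lemma \ref{lem:standard}. If $Y$ is injective, then so is $U\iota Y$. The same lemma then gives
\[
\Ext^2_\Tc(M,\iota Y)\cong\Ext^2_\Tc(FUM,\iota Y)\cong\Ext^2_\Gamma(UM,U\iota Y)=0
\]
for all $M$. Let $T'$ be a complete resolution of $FX$. In both cases, $\Hom_\Ac(\pi T',Y)=\Hom_\Tc(T',\iota Y)$ is acyclic. So $\pi T'$ is a complete resolution of $X$ over $\Ac$.

The last assertion holds because the sequence of Proposition \ref{prop:presentation} splits when $M\in\gpr(\Tc)$.

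(b) The modules $x^\wedge\otimes D\Lambda$ now have finite projective dimension. Hence a totally acyclic complex over $\Gamma$ is totally acyclic over $\Ac$, and $F$ sends $\gpr(\Gamma)$ to $\gpr(\Tc)$. The induced functor is fully faithful by Theorem \ref{thm:singular}.

Let $X$ be Gorenstein projective over $\Ac$. The bimodule $\Lambda$ has a finite resolution by sums of the $\Lambda e_i\otimes e_j\Lambda$ \cite[1.5]{Hap89}. Tensoring with $X$ gives a finite resolution of $X$ by sums of the modules $Xe_i\otimes e_j\Lambda$, which lie in $\gpr(\Gamma)$. So $X$ is isomorphic in $\Dsg(\Gamma)$ to an object of $\gprs(\Gamma)$. By (a), the functor is essentially surjective.
\end{proof}

\subsection{Tilting bimodules}
Let $C$ be a finite-dimensional algebra of finite global dimension. We call a $C$-$\Ac$-bimodule $G$ \emph{tilting} if it lies in $\gpr(\Ac)$, generates $\Dsg(\Ac)$ as a thick subcategory, and the natural map $C\to\bigoplus_p\Dsg(\Ac)(G,\Sigma^pG)$ is bijective. Choose a complete resolution $T$ of $G$ by bimodules, as in Lemma \ref{lem:complete}. Put $B=\Lambda\otimes C$ and consider the triangle functor
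\[
\Theta=\Hom_\Ac(T,-):\Dc^b(\Mod\Gamma)\longrightarrow\Dc(\Mod B).
\]

\begin{thm}\label{thm:tilting}
If $\Ac$ is coherent and $G$ is tilting, then $\gprs(\Ac^\Lambda)=\Dsg(\Ac^\Lambda)$, and $\Theta U$ induces a triangle equivalence from this category to $\Dc^b(\modcat B)$.
\end{thm}

\begin{proof}
Cellular modules are projective over $\Ac$, so $\Theta$ vanishes on $\widehat\Nc$. By Theorem \ref{thm:singular}, we have $\Theta UF\cong\Theta$. Put $\overline\Dc=\Dpc(\Gamma)/\Nc$ and consider
\[
\Xi=-\otimes^L_CG:\Dc^b(\modcat B)\longrightarrow\overline\Dc .
\]
Every object of the source is represented by a bounded complex $Y$ of finite-dimensional modules that are projective over $C$. The natural map $Y\to\Hom_\Ac(G,Y\otimes_CG)\to\Theta(Y\otimes_CG)$ is a quasi-isomorphism. Indeed, after forgetting $\Lambda$, it suffices to check this for $Y=C$, where it follows from \eqref{eq:Buchweitz}. Thus $\Theta\Xi\cong\mathrm{id}$, and $\Xi$ is faithful. We show that $\Xi$ is an equivalence.

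Let $N,N'\in\modcat\Lambda$ and $Y\in\Dpc(\Ac)$. The K\"unneth formula gives
\[
\varinjlim_r\Hom_{\Dc(\Mod\Gamma)}\bigl(T^{\leq r}\otimes N,\Sigma^pY\otimes N'\bigr)=\bigoplus_{a+b=p}\Hh^a\Hom_\Ac(T,Y)\otimes\Ext^b_\Lambda(N,N').
\]
This vanishes for $Y=x^\wedge$, so Lemma \ref{lem:colimit} applies. Taking $Y=G$, we obtain
\[
\overline\Dc(G\otimes N,\Sigma^pG\otimes N')\cong C\otimes\Ext^p_\Lambda(N,N')\cong\Ext^p_B(N\otimes C,N'\otimes C).
\]
These spaces are finite-dimensional, so the faithful functor $\Xi$ is bijective on them. Every finite-dimensional $B$-module is filtered by modules $N\otimes Y$ with $N$ simple, and $C$ has finite global dimension. Hence the modules $N\otimes P$, with $P$ a finitely generated projective $C$-module, generate $\Dc^b(\modcat B)$ as a triangulated category. It follows that $\Xi$ is fully faithful.

Since $\Dc^b(\modcat B)$ is idempotent complete, the image of $\Xi$ is thick. As $G$ generates $\Dsg(\Ac)$, the image contains all $Y\otimes N$ with $Y\in\Dpc(\Ac)$. By coherence, the powers of $\operatorname{rad}\Lambda$ filter each finitely presented $\Gamma$-module by sums of such objects. Thus $\Xi$ is an equivalence.

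By Theorem \ref{thm:singular}, the functor $F\Xi$ is an equivalence onto $\Dsg(\Tc)$, and $\Theta U$ is a quasi-inverse. By Theorem \ref{thm:gorenstein}(a), it sends the generators $N\otimes P$ into $\gprs(\Tc)$. Hence $\gprs(\Tc)=\Dsg(\Tc)$.
\end{proof}

\begin{remark}
By Happel's theorem \cite[Chapter II]{Hap88}, the bimodule $G=C$ is tilting over the repetitive category $\widehat C$. So $\gprs(\widehat C^{\,\Lambda})\simeq\Dc^b(\modcat\Lambda\otimes C)$. This applies to $C=kQ$ for every acyclic $Q$.
\end{remark}

\section{Split diagrams for the singular Nakajima category}\label{sec:nakajima}

We now take $\Ac=\Sc$, $\Tc=\Sc^\Lambda$ and $B=\Lambda\otimes kQ$. The presentation \eqref{eq:relations} shows that $\Tc$ is $\Hom$-finite and directed. Its simple modules are the $S_{(u,i)}$, and $VS_{(u,i)}=S_u\otimes e_i\Lambda$. Whenever we consider non-Dynkin quivers or varieties, we take $k=\C$.

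\subsection{The main equivalences}
The vertices $(v,-1)$ span a full subcategory of $\Rc$ isomorphic to the path category of $Q$. Therefore
\[
G=\bigoplus_{v\in Q_0}\res(v,-1)^\wedge
\]
is a $kQ$-$\Sc$-bimodule. By Theorem \ref{thm:KS}(a), it is the sum of the $\Omega S_{\sigma(v,0)}$.

Suppose $Q$ is Dynkin. By Theorem \ref{thm:KS}(c), we have $\gprs(\Sc)=\Dsg(\Sc)$, and $G$ corresponds to $kQ\in\Dc_Q$. Its stable endomorphisms are computed in the quotient $k(\Z Q)$ of $\Rc$. So $G$ is tilting. We build $T$ from the minimal resolutions of the bimodules $G$ and $G^*$. By directedness, each $u^\wedge$ then occurs in only finitely many terms of $T$.

\begin{thm}\label{thm:main}
Let $Q$ be Dynkin.
\begin{enumerate}[(a)]
\item The category $\Sc^\Lambda$ is coherent. Its finite-dimensional modules are finitely presented, and syzygies of finitely presented modules are Gorenstein projective.
\item We have triangle equivalences
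\[
\Theta U:\gprs(\Sc^\Lambda)\xrightarrow{\ \sim\ }\Dc^b(\modcat B)\quad\text{and}\quad\Theta V:\gins(\Sc^\Lambda)\xrightarrow{\ \sim\ }\Dc^b(\modcat B).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Coherence is Corollary \ref{cor:coherent}. Simple $\Sc$-modules are finitely presented by Theorem \ref{thm:KS}(a) and (c). So if $M$ is finite-dimensional, then $UM$ is finitely presented, and so is $M$ by Lemma \ref{lem:standard}. For $M$ finitely presented, Proposition \ref{prop:presentation} gives a syzygy $\Omega M\cong F(\Omega X)\oplus P$. It is Gorenstein projective by Theorems \ref{thm:KS}(c) and \ref{thm:gorenstein}(a).

(b) The first equivalence is Theorem \ref{thm:tilting}. The duality $(-)^*$ shows that $G^*$ is tilting for $\Sc\op$, with a shift of $T^*$ as complete resolution. For a pointwise finite-dimensional $\Tc$-module $M$, we have $U(DM)=D(VM)$, and so
\[
\Hom_{\Sc\op}(T^*,U(DM))=D(VM\otimes_\Sc T^*)=D\Theta(VM).
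\]
The second equivalence is thus the $k$-dual of Theorem \ref{thm:tilting} for $\Sc\op$ and $\Lambda\op$.
\end{proof}

\begin{remark}\label{rem:hereditary}
If $Q$ is not Dynkin, then $\Sc$ is a path category. An action of $\Sc$ on $VM$ is then an arbitrary choice of $\Lambda$-linear maps for the arrows $a$. So $\Sc^\Lambda$ is the path category on the arrows $a_b$. It is hereditary, and both stable categories vanish.
\end{remark}

\subsection{The stratification functors}
We first define $\Theta$ for non-Dynkin $Q$. Let $\Theta(Z)$ be the complex $K_LZ\to K_RZ$, in degrees $-1$ and $0$, restricted to the vertices $(v,-1)$. We have
\[
(K_LZ)(x)=Z\otimes_\Sc\Rc(x,-)|_\Sc\quad\text{and}\quad(K_RZ)(x)=\Hom_\Sc(\res x^\wedge,Z).
\]
By Theorem \ref{thm:KS}(a), (b) and their duals, $\res x^\wedge$ and $\Rc(x,-)|_\Sc$ are sums of representable modules with finite multiplicities. In particular, $\Theta$ is exact.

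For every $Q$, let $\mathbf p$ be the standard two-term bimodule resolution of $kQ$. For $M\in\modcat\Tc$, put
\[
K(M)=\Sigma^{-1}\Theta(VM)\otimes_{kQ}\mathbf p .
\]
This is a bounded complex of finitely generated projective $B$-modules, and $K$ is exact. The underlying graded module of $K(M)$ is a sum of copies of the modules $M(u,i)\otimes e_i\Lambda\otimes P_v$, with multiplicities independent of $M$. The differential $d_M$ depends linearly on the operators of $\Tc$ on $M$. We define the \emph{stratification functor}
\[
\Phi^\Lambda:\modcat\Sc^\Lambda\longrightarrow\per B
\]
by letting $\Phi^\Lambda(M)$ be the class of $K(M)$. It is the restriction of the triangle functor $\Sigma^{-1}\Theta V$.

\begin{lemma}\label{lem:basecase}
We have $\Phi^\Lambda(S_{(\sigma x,i)})\cong e_i\Lambda\otimes Hx$. If $k=\C$, then $\Phi^k(M)\cong\Phi(M)$ for all $M\in\modcat\Sc$.
\end{lemma}

\begin{proof}
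We may assume $\Lambda=k$. Suppose $Q$ is Dynkin. Then $\Phi^k\cong\Theta\Omega$, and $\Theta$ differs from the equivalence of Theorem \ref{thm:KS}(c) by an autoequivalence of $\Dc_Q$ fixing each $P_v$. This autoequivalence commutes with $\tau$, so it fixes all objects up to isomorphism.

Otherwise, Theorem \ref{thm:KS}(d) and Serre duality give
\[
\Hh^{-1}\Theta(M)=\Dc_Q(\tau kQ,\tau\Phi M)=\Hh^0\Phi M,\qquad\Hh^0\Theta(M)=D\Dc_Q(\Phi M,\tau kQ)=\Hh^1\Phi M .
\]
The objects $Hx$ have cohomology in degrees $0$ and $1$ only. As $kQ$ is hereditary, the claim follows.
\end{proof}

\begin{prop}\label{prop:ext}
For $M,N\in\modcat\Tc$, the map
\[
\Ext^p_\Tc(M,N)\longrightarrow\Hom(\Phi^\Lambda M,\Sigma^p\Phi^\Lambda N)
\]
is surjective for $p=1$ and bijective for $p\geq2$. It is bijective for $p=1$ if $M$ and $N$ are semisimple.
\end{prop}

\begin{proof}
Definition \ref{def:split} gives directly
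\[
\Ext^1_\Tc(S_{(u,i)},S_{(u',j)})=\Ext^1_\Sc(S_u,S_{u'})\otimes\Hom_\Lambda(e_i\Lambda,e_j\Lambda).
\]
By Theorem \ref{thm:KS}(b) and Lemma \ref{lem:basecase}, both sides of our map have the same dimension when $p=1$ and the modules are simple. So the last claim follows from the first.

Suppose $Q$ is Dynkin. The module $\Omega M$ is Gorenstein projective. Apply \eqref{eq:Buchweitz} to $\Omega M$. For $p\geq2$, we get $\Ext^p(M,N)=\Ext^{p-1}(\Omega M,N)=\Dsg(\Tc)(M,\Sigma^pN)$. For $p=1$, the surjection $\Hom(\Omega M,N)\to\Dsg(\Tc)(M,\Sigma N)$ factors through $\Ext^1(M,N)$. By Theorem \ref{thm:tilting}, the assertions therefore hold for the functor $\Theta U$. There is a natural transformation $\Theta V(-)\otimes^L_\Lambda D\Lambda\to\Theta U$, which is invertible on finite-dimensional modules. The functor $-\otimes^L_\Lambda D\Lambda$ is fully faithful on $\per B$. So the assertions hold for $\Theta V$.

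Suppose $Q$ is not Dynkin. For $p\geq2$, the source vanishes by Remark \ref{rem:hereditary}. The target vanishes by Theorem \ref{thm:KS}(b) and induction on lengths. For $p=1$, both sides are thus right exact in each variable, and we may assume that $M$ and $N$ are simple. By naturality of $\Theta$, the map is then the tensor product of the map for $\Lambda=k$ with the identity of $\Hom_\Lambda(e_i\Lambda,e_j\Lambda)$. So it suffices to prove injectivity for $\Lambda=k$. If an extension is sent to zero, its middle term has the same image under $\Phi$ as $M\oplus N$. By Theorem \ref{thm:KS}(d), it lies in the stratum of $M\oplus N$, which is a point. So the extension splits.
\end{proof}

\begin{cor}\label{cor:dense}
If $Q$ is Dynkin, then $\Phi^\Lambda:\modcat\Sc^\Lambda\to\per B$ is essentially surjective.
\end{cor}

\begin{proof}
The essential image contains all shifts of indecomposable projectives by Lemma \ref{lem:basecase}. It is closed under extensions by Proposition \ref{prop:ext}.
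\end{proof}

Let $Q$ be Dynkin and $\Lambda=\Lambda_n$. In \cite[Sections 4.6 and 4.7]{Can26}, the stratification functors are defined as $\Phi^n=G_n^{-1}\Omega$ and $\Psi^n=F_n^{-1}\Sigma$. Here $G_n$ and $F_n$ are triangle equivalences from $\Dc^b(\modcat B)$ to $\gprs(\Tc)$ and $\gins(\Tc)$. They send $e_i\Lambda\otimes P_v$ to the syzygy and the cosyzygy of $S_{(\sigma(v,0),i)}$, respectively.

\begin{thm}\label{thm:PhiPsi}
We have isomorphisms of functors $\Phi^n\cong\Phi^{\Lambda_n}\cong\Psi^n$.
\end{thm}

\begin{proof}
The algebra $\Lambda_n$ has finite global dimension. Hence $-\otimes^L_\Lambda D\Lambda$ is an autoequivalence of $\Dc(\Mod B)$ preserving $\Dc^b(\modcat B)$, and it carries $\Theta V$ to $\Theta U$. By Theorem \ref{thm:main}, the functor $\Theta V$ induces equivalences from both $\gprs(\Tc)$ and $\gins(\Tc)$ to $\Dc^b(\modcat B)$. By Lemma \ref{lem:basecase}, the autoequivalences $\Theta VG_n$ and $\Sigma^{-2}\Theta VF_n$ fix each indecomposable projective up to isomorphism.

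We claim that any such autoequivalence is isomorphic to the identity. The quiver of $B$ has no oriented cycles. By Chen's theorem \cite{Che16}, the autoequivalence is therefore the derived tensor product with a complex of bimodules. As it fixes $B$, it is induced by an automorphism of $B$. Up to an inner automorphism, this fixes the primitive idempotents, and so it rescales the arrows compatibly with the commutative squares. The square complex $\mathsf A_n\times Q$ is a product of trees, hence simply connected. So the scalars form a coboundary, and the automorphism is inner.

It follows that $\Phi^n\cong\Theta V\Omega\cong\Sigma^{-1}\Theta V$ and $\Psi^n\cong\Sigma^{-2}\Theta V\Sigma\cong\Sigma^{-1}\Theta V$.
\end{proof}

\subsection{The link to graded quiver varieties}
Let $k=\C$, and let $Q$ and $\Lambda$ be arbitrary. For a dimension vector $w$ with finite support, let $\Tf=\Tf^\Lambda(w)$ be the affine scheme of $\Tc$-module structures on the graded space $k^w$. It carries the base change action of $\GL_w$. Let $S_w$ be its semisimple point, so that
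\[
X_w=\Phi^\Lambda(S_w)=\bigoplus_{x,i}(e_i\Lambda\otimes Hx)^{w(\sigma x,i)} .
\]
For $\Lambda=\Lambda_n$, the points of $\Tf$ form the tensor product variety $\Tf^\bullet_0(w_1,\dots,w_n)$ with $w_i=w(-,i)$, by Example \ref{ex:poset} and \cite[Section 4.2]{Can26}.

All complexes $K(M)$ with $M\in\Tf$ have the same underlying graded module $P$. The map $M\mapsto d_M$ is a $\GL_w$-equivariant morphism $\kappa:\Tf\to\Com(P)$. We put $\Tf_X=\kappa^{-1}(O_X)$. The points of $\Tf_X$ are the modules with $\Phi^\Lambda(M)\cong X$.

\begin{thm}\label{thm:slice}
The morphism $\kappa$ is a closed immersion, and
\[
\alpha:\Aut(P)\times\Tf\longrightarrow\Com(P),\qquad(g,M)\longmapsto g\,d_M\,g^{-1},
\]
is smooth. At $S_w$, the tangent space of $\Tf$ is a complement to that of $O_{X_w}$.
\end{thm}

\begin{proof}
A tangent vector at $M$ defines a self-extension of $M$, and all self-extensions arise in this way. Its image under $d\kappa$ is the cocycle of the corresponding self-extension of $K(M)$. At $S_w$, the tangent space is $\Ext^1(S_w,S_w)$ itself. So the last claim follows from Proposition \ref{prop:ext}.

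Choose an integer-valued function on the objects of $\Sc$ in the support of $w$ that is strictly monotone for the order of $\Sc$. It defines a one-parameter subgroup of $\GL_w$ contracting $\Tf$ to $S_w$. The coordinate ring of $\Tf$ becomes connected and positively graded. The image of $\kappa^*$ is a graded subalgebra which surjects onto the cotangent space at $S_w$. Hence it is the whole ring, and $\kappa$ is a closed immersion.

For smoothness, we use the infinitesimal criterion. Let $R'\to R$ be a surjection of finite-dimensional commutative local algebras, with maximal ideals $\mf'$ and $\mf$. Assume that its kernel is $kt$ with $t\mf'=0$, so that $\mf'$ is an $R$-module. Let $(g,M_R)$ be an $R$-point of the source of $\alpha$, and let $d'\in\Com(P)(R')$ lift its image. As $\Aut(P)$ is smooth, we may assume $g=1$. Put $M=M_R\otimes_Rk$.

\emph{Step 1: the module $M_R$ lifts.} Let $\xi\in\Ext^1_\Tc(M,M_R\otimes_R\mf)$ be the class of $M_R$. Let $\partial$ be the connecting map of the exact sequence
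\[
0\longrightarrow M\longrightarrow M_R\otimes_R\mf'\longrightarrow M_R\otimes_R\mf\longrightarrow0 .
\]
The complex $(P\otimes R',d')$ is an extension of $K(M)$ by $K(M_R)\otimes_R\mf'=K(M_R\otimes_R\mf')$. Its pushout along $\mf'\to\mf$ is $K(M_R)$. Hence $\Phi^\Lambda(\partial\xi)=0$, and $\partial\xi=0$ by Proposition \ref{prop:ext}.

We thus obtain an extension $M'$ of $M$ by $M_R\otimes_R\mf'$, with a surjection $q:M'\to M_R$ extending $M_R\otimes_R\mf'\to M_R\mf$. For $r\in\mf'$ and $m\in M'$, put $mr=q(m)\otimes r$. Then $(mr)s=q(m)\otimes rs$, so $M'$ is an $R'$-module. The action commutes with $\Tc$, the map $q$ is $R'$-linear, and $M'/M'\mf'=M$. Comparing dimensions shows that each $M'(u,i)$ is free over $R'$. Lifting the bases of $M_R$, we get a point $M'\in\Tf(R')$ above $M_R$.

\emph{Step 2: adjusting the lift.} We have $d'=d_{M'}+tz$ for a cocycle $z$ of degree $1$ in the endomorphism complex of $K(M)$. By Proposition \ref{prop:ext}, we can write $z=d\kappa(f)+hd_M-d_Mh$, with $f$ tangent to $\Tf$ at $M$ and $h$ of degree $0$. Then $\alpha(1+th,M'+tf)=d'$.
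\end{proof}

\begin{cor}\label{cor:strata}
Let $X\in\per B$. Then $\overline{\Tf_X}=\bigcup_{X\leq Y}\Tf_Y$, and $\Tf_X\neq\emptyset$ if and only if $X\leq X_w$. In that case, $\Tf_X$ is smooth and locally closed, of pure dimension $\sum_{p\geq1}(-1)^{p-1}([X_w]^p-[X]^p)$.
\end{cor}

\begin{proof}
We have $\alpha^{-1}(O_X)=\Aut(P)\times\Tf_X$. Since $\alpha$ is smooth, $\Tf_X$ is smooth and locally closed. Since $\alpha$ is open, taking preimages commutes with taking closures. With Lemma \ref{lem:order}, this gives the formula for $\overline{\Tf_X}$. A non-empty $\Tf_X$ is $\GL_w$-stable, so its closure contains $S_w$. Thus $\Tf_X\neq\emptyset$ if and only if $S_w\in\overline{\Tf_X}$, that is, $X\leq X_w$.

The tangent space of $\Tf$ at $M\in\Tf_X$ has dimension $\dim\GL_w-\dim\End(M)+\dim\Ext^1(M,M)$. That of $\Tf_X$ is the kernel of its surjection onto $\Hom(X,\Sigma X)$. By Proposition \ref{prop:ext}, the Euler form $\chi=\sum_p(-1)^p\dim\Ext^p$ is defined on $\modcat\Tc$, and
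\[
\dim_M\Tf_X=\dim\GL_w-\chi(M,M)+\sum_{p\geq1}(-1)^p[X]^p .
\]
By additivity and the same proposition,
\[
\chi(M,M)=\chi(S_w,S_w)=\dim\GL_w+\sum_{p\geq1}(-1)^p[X_w]^p .\qedhere
\]
\end{proof}

\subsection{Strata of subquotients}
Let $Q$ be Dynkin and $\Lambda=\Lambda_n$. For $0\leq i<j\leq n$, let $N_{ij}$ be the complex $e_j\Lambda\to e_i\Lambda$ in degrees $0$ and $1$, where $e_0=0$. Up to shift, these are all the indecomposables of $\Dc^b(\modcat\Lambda_n)$. For $X\in\Dc^b(\modcat B)$, put $X_{ij}=\RHom_\Lambda(N_{ij},X)\in\Dc_Q$. It is the cone of $Xe_i\to Xe_j$. By Example \ref{ex:poset}, Lemma \ref{lem:basecase} and Theorem \ref{thm:PhiPsi},
\begin{equation}\label{eq:subquotient}
\Phi^n(M)_{ij}\cong\Phi(M_j/M_i).
\end{equation}
So $\Phi^n(M)$ determines the strata of all subquotients, which is \cite[Theorem 1.4]{Can26}. We now decide when the converse holds.

\begin{thm}\label{thm:converse}
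The following are equivalent.
\begin{enumerate}[(i)]
\item For all $w$ and all $M,N\in\Tf^{\Lambda_n}(w)$, if $M_j/M_i$ and $N_j/N_i$ lie in the same stratum for all $i<j$, then $\Phi^n(M)\cong\Phi^n(N)$.
\item $n=1$ or $Q=\mathsf A_1$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n=1$, statement (i) is Theorem \ref{thm:KS}(d). Let $Q=\mathsf A_1$. By \eqref{eq:subquotient}, the objects $\Phi^n(M)$ and $\Phi^n(N)$ receive morphism spaces of equal dimension from each indecomposable of $\Dc^b(\modcat\Lambda_n)$. These indecomposables form a directed category. If some of them had different multiplicities in the two objects, a maximal such one would give different dimensions. So (i) holds.

Now suppose that $n\geq2$ and that $Q$ has an arrow. Choose a uniserial module of length $2$ over each of $\Lambda_n$ and $kQ$, and let $Z$ be the radical of their tensor product. It has simple socle, so it is indecomposable. It is supported on three corners of a square. On the other hand, for $Y\in\Dc_Q$ indecomposable, $N_{ij}\otimes Y$ is a shift of an indecomposable module whose support is a product. Hence the counit $N_{ij}\otimes Z_{ij}\to Z$ is not a retraction.

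Since $B$ has finite global dimension, there is an Auslander--Reiten triangle \cite{Hap88}
\[
\tau Z\longrightarrow X\longrightarrow Z\xrightarrow{\ h\ }\Sigma\tau Z .
\]
The morphism $h$ annihilates the counits above, which means that $h_{ij}=0$. So $X_{ij}\cong(\tau Z\oplus Z)_{ij}$ for all $i<j$. However $X\not\cong\tau Z\oplus Z$, because $h\neq0$.

By Corollary \ref{cor:dense}, there are modules $M'$ and $M''$ with images $\tau Z$ and $Z$. By Proposition \ref{prop:ext}, some extension $M$ of $M''$ by $M'$ has image $X$. By \eqref{eq:subquotient} and Theorem \ref{thm:KS}(d), the modules $M$ and $N=M'\oplus M''$ contradict (i).
\end{proof}

We end with an example in which $\Lambda$ has infinite global dimension.

\begin{example}
Let $Q=\mathsf A_1$ and $\Lambda=k[\varepsilon]/(\varepsilon^2)$. An $\Sc$-module is a complex of vector spaces. A split diagram is a $\Z$-graded space $M$ with a differential $x+\varepsilon y$ on $M\otimes\Lambda$, so that $x^2=0$ and $xy+yx=0$. After changing the sign of $y$ in odd degrees, this is a graded module over $k[x,y]/(x^2)$. Theorem \ref{thm:main} identifies the stable category of graded maximal Cohen--Macaulay modules over this ring with $\Dc^b(\modcat\Lambda)$, in agreement with Orlov's theorem \cite{Orl09}. The finite-dimensional modules account only for the proper subcategory $\per\Lambda$.
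\end{example}

\end{document}
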